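\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title[Beyond Lipschitz linearizations]{Beyond Lipschitz linearizations of the maximal hyperbolic cross multiplier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 42B15, 42B25; Secondary: 60G48}
\keywords{Hyperbolic cross, maximal functions, two-parameter martingales, entropy}

\begin{document}

\begin{abstract}
The maximal operator formed from $N$ octaves of dilates of the planar hyperbolic cross multiplier is shown to have norm $O(\sqrt{\log\log\log N})$ on $L^p(\R^2)$ for all $1<p<\infty$. We also prove uniform bounds for the linearized operator under a one-sided, dilation invariant condition on the linearizing function. Boundedness of the unrestricted maximal operator is not settled.
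\end{abstract}

\maketitle

\section{Introduction}

Fix $\beta>0$ and a compactly supported $m\in C^3(\R)$. For $t\ge0$ put
\[
T_tf(x,y)=\iint m(t|\xi||\eta|^\beta)\widehat f(\xi,\eta)e^{2\pi i(x\xi+y\eta)}\,d\xi\,d\eta ,
\]
and for measurable $V:\R^2\to[0,\infty)$ put $T_Vf(z)=T_{V(z)}f(z)$. When $\beta=1$, the $T_t$ are the dilates of the hyperbolic cross multiplier. It is not known whether $\sup_t|T_tf|$ obeys any $L^p$ bound. The question goes back to Dappa and Trebels \cite{DT}. It is recorded by Seeger and Wright \cite{SW}, who also ask how the norm grows when only $N$ dyadic values of $t$ are allowed.

There are two kinds of partial answers. The first uses only symbol estimates, which cannot give a uniform bound \cite{CGHS}. The sharp growth for $N$ multipliers is $\log N$ in the planar Marcinkiewicz class \cite{H} and $\sqrt{\log N}$ in the Mikhlin--H\"ormander class \cite{GHS}. The method of \cite{GHS}, applied in one variable, gives $\sqrt{\log N}$ for the $T_t$ as well, and we know of no better bound in the literature. This is also the true order for $N$ partial sums of a rearranged Haar series, see \cite{K}.

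The second kind restricts $V$. Let $\Pi$ be the Fourier projection onto $|\eta|\le1$. Saari and Thiele \cite[Theorem 1.1]{ST} proved that
\begin{equation}\label{eq:ST}
\|T_V\Pi f\|_p\le C(p,m,\beta)\|f\|_p,\qquad 1<p<\infty,
\end{equation}
whenever $|V(x,y)-V(x',y)|\le|x-x'|$ for all $x,x',y$.

Our first theorem needs neither regularity nor truncation. Write
\[
\Lambda(N)=\big(\log\log\log(N+20)\big)^{1/2}.
\]
In the next three theorems, $1<p<\infty$, the function $f$ is Schwartz, and $C$ depends only on $p$, $m$ and $\beta$.

\begin{theorem}\label{thm:1}
For every set $\mathcal N$ of $N$ integers,
\begin{equation}\label{eq:1a}
\Big\|\sup_{n\in\mathcal N}\ \sup_{2^{-n}\le t\le 2^{1-n}}|T_tf|\Big\|_p\le C\Lambda(N)\|f\|_p .
\end{equation}
Moreover, with the supremum taken over all $s>0$ and all such $t$,
\begin{equation}\label{eq:1b}
\Big\|\sup_{s\le t\le 2^Ns}|T_tf-T_sf|\Big\|_p\le C\Lambda(N)\|f\|_p .
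\end{equation}
\end{theorem}

The second inequality says that any linearizing function may be multiplied by an arbitrary measurable factor at very small cost. Together with \eqref{eq:ST}, it shows that the Lipschitz constant enters only through a fourfold logarithm.

\begin{theorem}\label{thm:2}
Let $L\ge1$ and suppose that $|V(x,y)-V(x',y)|\le L|x-x'|$ for all $x,x',y$. Then $\|T_V\Pi f\|_p\le C\Lambda(\log L)\|f\|_p$.
\end{theorem}

The third theorem replaces Lipschitz continuity by a local bound from below, on rectangles whose shape may change freely from point to point.

\begin{theorem}\label{thm:3}
Let $A\ge1$. Suppose that every $z$ with $V(z)>0$ is the center of a rectangle $I\times J$ such that
\begin{equation}\label{eq:cond}
|I||J|^\beta\ge V(z)/A\qquad\text{and}\qquad V\ge V(z)/A\ \text{ on }I\times J .
\end{equation}
Then $\|T_Vf\|_p\le C\Lambda(\log A)\|f\|_p$.
\end{theorem}

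This contains the second theorem of Saari and Thiele \cite[Theorem 1.2]{ST}, where $\beta=1$, $V\ge L^2$ and $|V(z)-V(z')|\le\max(L^2,L|z-z'|)$. Indeed, \eqref{eq:cond} then holds with $A=4$ for the square of side $\sqrt{V(z)}/2$. Unlike their hypothesis, \eqref{eq:cond} needs no global lower bound on $V$, and it is invariant under the dilations that preserve $|\xi||\eta|^\beta$. Up to doubling $A$, it is also preserved by suprema.

One would like to remove the factor $\Lambda(N)$ from Theorem \ref{thm:1}, which would solve the problem of \cite{DT,SW}. We have not been able to do so, and we have no lower bound that grows with $N$. Remark \ref{rem:loss} locates the loss. Also, \eqref{eq:ST} holds for negative $\beta$ with the opposite truncation, whereas our arguments need $\beta>0$.

As in \cite{ST}, we begin with a Haar model, in which $T_t$ sums the terms belonging to all rectangles above a given size. These partial sums do not form a martingale. On a rectangle of the critical size, however, a partial sum splits into an average of $f$, a martingale in $x$ and a martingale in $y$. We select a small family of such rectangles and bound the partial sums there. To move between them we use an entropy inequality, Proposition \ref{prop:entropy}, which is also the source of Theorem \ref{thm:3}.

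Section \ref{sec:not} fixes notation, and Section \ref{sec:dy} proves the dyadic results. Section \ref{sec:tech} compares the model with $T_t$. The theorems above are deduced in Section \ref{sec:main}.

\section{Notation}\label{sec:not}

We write $\lesssim$ for inequalities whose constants depend only on $m$, $\beta$ and fixed exponents. Dyadic intervals are half open. A dyadic rectangle $I\times J$ has \emph{type} $(a,b)$ if $|I|=2^{-a}$ and $|J|=2^{-b}$. The operators $E_a$ and $E'_b$ average over dyadic intervals of length $2^{-a}$ in $x$ and $2^{-b}$ in $y$. We put
\[
E_{a,b}=E_aE_b',\quad \Delta_a=E_a-E_{a-1},\quad\Delta'_b=E'_b-E'_{b-1},\quad d_{ab}=\Delta_a\Delta'_bf .
\]
In the dyadic arguments $f$ is real. Note that $d_{ab}^2$ is constant on rectangles of type $(a-1,b-1)$.

Let $\cM$ be the strong dyadic maximal operator, and let
\[
(Sf)^2=\sum_{a,b}d_{ab}^2,\qquad
(\sigma f)^2=\sum_a\sup_b|\Delta_aE'_bf|^2+\sum_b\sup_a|E_a\Delta'_bf|^2 .
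\]
For $1<q<\infty$, the Littlewood--Paley and Fefferman--Stein inequalities \cite{St} give $\|Sf\|_q\sim\|f\|_q$ and $\|\cM f\|_q+\|\sigma f\|_q\lesssim\|f\|_q$.

If $g$ is a finite Haar series in one variable, with square function $sg$, then
\begin{equation}\label{eq:cww}
|\{|g|>\lambda,\ (sg)^2\le v\}|\le2e^{-\lambda^2/(2v)}|\{sg>0\}| .
\end{equation}
This is the inequality of Chang, Wilson and Wolff \cite{CWW}. It holds because $\exp(\theta g-\theta^2(sg)^2/2)$ has mean at most one on each maximal interval of the series.

A \emph{Haar polynomial} is a finite sum $f=\sum c_Qh_Q$ of tensor Haar functions. Its rectangles are the $Q$ with $c_Q\neq0$, and $\Omega(f)$ is their union.

\section{The dyadic models}\label{sec:dy}

A set $D\subset\Z^2$ is a \emph{lower set} if, together with $(a,b)$, it contains every $(a',b')$ with $a'\le a$ and $b'\le b$. Let $(D_n)_{n\in\Z}$ be an increasing sequence of lower sets, and put
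\[
X_nf=\sum_{(a,b)\in D_n}d_{ab},\qquad X_\infty f=f .
\]
The hyperbolic cross corresponds to $D_n=\{a+\beta b\le n\}$. The constants in the next two theorems depend only on $p\in(1,\infty)$.

\begin{theorem}\label{thm:d1}
For all $N\ge1$ and $f\in L^p(\R^2)$,
\[
\Big\|\max_{1\le n\le N}|X_nf|\Big\|_p+\Big\|\sup_{|n-n'|\le N}|X_nf-X_{n'}f|\Big\|_p\lesssim\Lambda(N)\|f\|_p .
\]
\end{theorem}

\begin{theorem}\label{thm:d2}
Let $\tau:\R^2\to\Z\cup\{\infty\}$ be such that each set $\{\tau\le n\}$, $n\in\Z$, is a union of dyadic rectangles with types in $D_n$. Then $\|X_\tau f\|_p\lesssim\|f\|_p$.
\end{theorem}

Each $X_n$ is bounded on $L^p$. By density and monotone convergence, it therefore suffices to prove both theorems for Haar polynomials.

\subsection{Atoms and marks}
Call a Haar polynomial $f$ an \emph{atom} if $Sf\le1$ on at least half of each of its rectangles. For each such rectangle $1_Q\le2\cM1_{Q\cap\{Sf\le1\}}$, so the Fefferman--Stein inequality gives
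\begin{equation}\label{eq:atom}
\|f\|_q\sim\|Sf\|_q\lesssim|\Omega(f)|^{1/q},\qquad1<q<\infty .
\end{equation}
The following reduction uses the decomposition of Chang and Fefferman \cite{CF}.

\begin{lemma}\label{lem:atoms}
Let $T$ be a sublinear operator on Haar polynomials with $Tf=0$ outside $\Omega(f)$. Let $1<p<q<\infty$, and suppose that $\|Tf\|_q\le A|\Omega(f)|^{1/q}$ for all atoms. Then $\|Tf\|_p\lesssim A\|f\|_p$ for all Haar polynomials.
\end{lemma}

\begin{proof}
Let $O_k=\{Sf>2^k\}$. Let $f_k$ collect the terms of $f$ with $|Q\cap O_k|>|Q|/2\ge|Q\cap O_{k+1}|$. Then $f=\sum f_k$, and $2^{-k-1}f_k$ is an atom. The union of the sets $\Omega(f_k)$ with $k\ge l$ lies in $\{\cM1_{O_l}>1/2\}$, which has measure $\lesssim|O_l|$. Hence, for $p<r<q$,
\[
|\{|Tf|>A2^l\}|\lesssim|O_l|+\Big(\sum_{k<l}2^{k-l}|O_k|^{1/q}\Big)^q\lesssim\sum_{k\le l}2^{(k-l)r}|O_k| .
\]
Multiply by $2^{lp}$ and sum over $l$.
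\end{proof}

Given a Haar polynomial and finitely many lower sets $D_1\subset\dots\subset D_N$, we normalize as follows. After a dyadic dilation, $d_{ab}=0$ unless $1\le a,b\le M$ for some $M$. Put $\Gamma=\{0,\dots,M\}^2$, let $D_0$ denote the union of the two axes of $\Gamma$, and replace $D_n$ by $(D_n\cap\Gamma)\cup D_0$. This does not change $X_nf$ for $n\ge1$, and $X_0f=0$. Let
\[
b_n(a)=\max\{b:(a,b)\in D_n\},\qquad a_n(b)=\max\{a:(a,b)\in D_n\}.
\]

A \emph{mark of time $n$} is a dyadic rectangle whose type $(j,k)$ satisfies $(j,k)\in D_n$ and $(j+1,k+1)\notin D_n$. In that case $b_n(a)\le k$ for $a>j$, and $a_n(b)\le j$ for $b>k$. Any rectangle of type $(j,k)\in D_n$ is a disjoint union of marks of time $n$, namely of its subrectangles of type $(j,b_n(j))$.

For a function $W$ on $\Gamma$, extended by zero to negative indices, put
\[
\Box W(a,b)=W(a,b)-W(a-1,b)-W(a,b-1)+W(a-1,b-1).
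\]
If $(j,k)$ is the type of a mark of time $n$, then $D_n$ is the disjoint union of $[0,j]\times[0,k]$, of its part with $a>j$, and of its part with $b>k$. Therefore
\begin{equation}\label{eq:corner}
\begin{split}
\sum_{D_n}\Box W=W(j,k)&+\sum_{a>j}\big[W(a,b_n(a))-W(a-1,b_n(a))\big]\\
&+\sum_{b>k}\big[W(a_n(b),b)-W(a_n(b),b-1)\big].
\end{split}
\end{equation}

\subsection{An entropy inequality}
Let $0<\eps\le1/2$. Let $R_1,R_2,\dots$ be finitely many marks with times $1\le n_1\le n_2\le\cdots$. Let $\phi_i\ge0$ be supported in $R_i$, with $\sum_i\phi_i\le1$. Put $U_n=\sum_{n_i\ge n}\phi_i$ and, with the convention $0/0=0$,
\[
\cE=\sum_{n=1}^N\ \sum_{(a,b)\in D_n\setminus D_{n-1}}\int\frac{(\Delta_a\Delta_b'U_n)^2}{(E_{a-1,b-1}U_n)^{1-\eps}} .
\]
For $0\le\theta\le1$ let $U_{i,\theta}=\theta\phi_i+\sum_{l>i}\phi_l$. If $R_i$ has type $(j,k)$ and time $n$, define on $R_i$
\[
Y_{i,\theta}=\sum_{a>j}\big[(E_{a,b_n(a)}U_{i,\theta})^\eps-(E_{a-1,b_n(a)}U_{i,\theta})^\eps\big],
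\]
and define $Y'_{i,\theta}$ by exchanging the two variables. On $R_i$, the function $Y_{i,\theta}$ depends only on $x$, and $Y'_{i,\theta}$ only on $y$.

\begin{proposition}\label{prop:entropy}
We have
\begin{equation}\label{eq:ent1}
\cE\le32\eps^{-2}\sum_i\int_0^1\!\!\int\phi_i\,(1+Y_{i,\theta}+Y'_{i,\theta})\,dz\,d\theta .
\end{equation}
Consequently, for every $\Theta\ge1$,
\begin{equation}\label{eq:ent2}
\cE\le32\eps^{-2}\Big((1+\log\Theta)\|U_0\|_1+\Theta^{-1}\sum_i|R_i|\Big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Psi(z)=z^{1+\eps}$. For $U\ge0$ put $W_U(a,b)=\int\Psi(E_{a,b}U)$. On $D_0$ we have $\Box W_U\ge0$ by Jensen's inequality. We claim that for $a,b\ge1$,
\begin{equation}\label{eq:convex}
\Box W_U(a,b)\ge\frac{\eps^2}{16}\int\frac{(\Delta_a\Delta_b'U)^2}{(E_{a-1,b-1}U)^{1-\eps}} .
\end{equation}
This is a quantitative form of the convexity that Lata{\l}a and Oleszkiewicz \cite{LO} use for tensorization.

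On a rectangle of type $(a-1,b-1)$, write $E_{a,b}U=Z+\alpha r+\gamma r'+\kappa rr'$, where $r(x),r'(y)=\pm1$ are the Haar signs. By continuity we may assume that the four values are positive. With $g(z,d)=d^2z^{\eps-1}$, Taylor's formula gives
\[
\begin{split}
\Phi(z,d)&:=\tfrac12\big(\Psi(z+d)+\Psi(z-d)\big)-\Psi(z)\\
&=\frac{\eps(1+\eps)}2\int_{-1}^1(1-|s|)\,g(z+sd,d)\,ds .
\end{split}
\]
The contribution of the rectangle to $\Box W_U$, per unit area, is
\[
\tfrac12\big(\Phi(Z+\gamma,\alpha+\kappa)+\Phi(Z-\gamma,\alpha-\kappa)\big)-\Phi(Z,\alpha).
\]
The second derivative of $g$ in the direction $(\dot z,\dot d)$ is, with $h=d\dot z/z$,
\[
z^{\eps-1}\big(2\dot d^2-4(1-\eps)\dot dh+(1-\eps)(2-\eps)h^2\big)\ge\frac{2\eps}{2-\eps}\,z^{\eps-1}\dot d^2 .
\]
In our case $\dot d=\kappa$. The first argument of $g$ is a convex combination of the four values, so it is at most $4Z$. The contribution is thus at least $\frac\eps2\cdot\frac\eps2(4Z)^{\eps-1}\kappa^2$, which proves \eqref{eq:convex}.

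For $(a,b)\in D_n\setminus D_{n-1}$, the conditions $n_i\ge n$ and $(a,b)\in D_{n_i}$ are equivalent. Removing the $\phi_i$ one at a time, and setting $D_{-1}=\emptyset$, we get
\[
\frac{\eps^2}{16}\cE\le\sum_{n=0}^N\sum_{D_n\setminus D_{n-1}}\Box W_{U_n}
=\sum_i\int_0^1\sum_{D_{n_i}}\Box\,\partial_\theta W_{U_{i,\theta}}\,d\theta .
\]
Here $\partial_\theta W_{U_{i,\theta}}(a,b)=(1+\eps)\int\phi_i\,(E_{a,b}U_{i,\theta})^\eps$. Now \eqref{eq:corner} and $U_{i,\theta}\le1$ give \eqref{eq:ent1}.

The function $z\mapsto\exp(z^\eps)$ is concave on $[0,1]$. So if $\zeta_a$ is the term with index $a$ in $Y_{i,\theta}$, then $E_{a-1}e^{\zeta_a}\le1$. It follows that $e^{Y_{i,\theta}}$ has mean at most one on the first side of $R_i$. The same holds for $e^{Y'_{i,\theta}}$ on the second side, and hence
\[
\int_{R_i}\exp(Y_{i,\theta}+Y'_{i,\theta})\le|R_i| .
\]
Finally, \eqref{eq:ent2} follows from $\phi_i\le1_{R_i}$ and
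\begin{equation}\label{eq:young}
v\le\log\Theta+\Theta^{-1}e^v,\qquad v\in\R .\qedhere
\end{equation}
\end{proof}

\subsection{Proof of Theorem \ref{thm:d1}}
Let $f$ be an atom, let $\Omega=\Omega(f)$, and write $X_n$ for $X_nf$. By repeating the last set we may assume $N=2^\ell$ with $\ell\ge16$. Put $\Lambda=(\log\log\ell)^{1/2}$, so that $1\le\Lambda\sim\Lambda(N)$. Fix $q\ge2$. We show that for all $\lambda$ larger than a constant depending on $q$,
\begin{equation}\label{eq:goal}
|\{\max_{1\le n\le N}|X_n|>6\lambda\Lambda\}|\lesssim\lambda^{-q}|\Omega| .
\end{equation}
Since $q$ is arbitrary and the $X_n$ vanish outside $\Omega$, Lemma \ref{lem:atoms} then bounds the first term of the theorem.

\smallskip
\emph{Step 1: a control function.}
Let $v_{a,b}$ be the $4$-variation of the sequence $(\Delta_aE'_{b'}f)_{0\le b'\le b}$, and let $v'_{a,b}$ be that of $(E_{a'}\Delta'_bf)_{0\le a'\le a}$. For $1\le a,b\le M$ put
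\[
w_{ab}=d_{ab}^2+(v_{a,b}^2-v_{a,b-1}^2)+((v'_{a,b})^2-(v'_{a-1,b})^2).
\]
This function is nonnegative and constant on rectangles of type $(a,b)$. Let $w(s,t]$ be the sum of $w_{ab}$ over $D_t\setminus D_s$, and let $w=w(0,N]$. L\'epingle's inequality \cite{L} bounds the $L^2$ norm of the $4$-variation of a martingale by a constant times that of its final value. Hence $\int w\lesssim\|f\|_2^2\lesssim|\Omega|$.

For $b_1\le b_2$ we have
\[
|\Delta_a(E'_{b_2}-E'_{b_1})f|^4\le v_{a,b_2}^4-v_{a,b_1}^4\le2v_{a,b_2}^2(v_{a,b_2}^2-v_{a,b_1}^2).
\]
Suppose that $F\subset D_t\setminus D_s$ meets each column $\{a=\text{const}\}$ in an interval. By Cauchy--Schwarz, the Haar series $\sum_Fd_{ab}$ in the variable $x$ satisfies
\begin{equation}\label{eq:holder}
\sum_a\Big|\sum_{b:(a,b)\in F}d_{ab}\Big|^2\le\big(2\,w\cdot w(s,t]\big)^{1/2}.
\end{equation}
The same holds with the variables exchanged.

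\smallskip
\emph{Step 2: choice of marks.}
Let $K>0$. For $(a,b)\in D_n\setminus D_{n-1}$, select each rectangle of type $(a,b)$ independently with probability $1-e^{-Kw_{ab}}$. Cut the selected rectangles into marks of time $n$. The expected sum of the areas of the marks is at most $K\int w$.

Let $\gamma(z)$ be the maximum of $w(s,t](z)$ over all intervals $(s,t]$ that contain no time of a mark through $z$. With $w_n=w(n-1,n]$, the expectation of $\gamma^2$ is at most
\[
2\sum_{n\le n'}w_nw_{n'}e^{-Kw(n-1,n']}\le2w/K .
\]
So some outcome has total area $\lesssim K|\Omega|$ and $\int\gamma^2\lesssim|\Omega|/K$.

Put
\[
H=\log(\ell\lambda),\qquad K_1=H^8\lambda^{3q},\qquad K_2=\ell^8\lambda^{3q}.
\]
Choose a family of \emph{coarse} marks with $K=K_1$ and a family of \emph{fine} marks with $K=K_2$, and add the coarse marks to the fine ones. Let $\gamma_1,\gamma_2$ be the corresponding functions. By Chebyshev's inequality and \eqref{eq:atom}, there is a set $B$ with $|B|\lesssim\lambda^{-q}|\Omega|$ outside which
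\[
w\le\lambda^q,\quad\gamma_1\le H^{-4}\lambda^{-q},\quad\gamma_2\le\ell^{-4}\lambda^{-q},\quad(\sigma f)^2\le\lambda,\quad\cM f\le\lambda .
\]

\smallskip
\emph{Step 3: splitting a partial sum.}
Let $z\notin B$ and $1\le n\le N$. Let $s$ be the last time up to $n$ of a coarse mark through $z$, and let $t$ be the last such time of a fine mark. Each is zero if there is no such mark. Then $s\le t$, $w(s,n]\le\gamma_1$ and $w(t,n]\le\gamma_2$.

Let $u$ be the integer in $[s,t]$ divisible by the highest power of two, with $u=0$ if $s=0$. There is $0\le i\le\ell$ such that $u=2^i\lceil2^{-i}s\rceil$, and either $t=u$ or $t$ lies in the dyadic interval $(u,u+2^i]\subset(0,N]$. Write
\begin{equation}\label{eq:split}
X_n=X_s+(X_u-X_s)+(X_t-X_u)+(X_n-X_t).
\end{equation}
We show that outside a set of measure $\lesssim\lambda^{-q}|\Omega|$, for all $n$ at once, the first term is at most $3\lambda\Lambda$ in absolute value and the others are at most $\lambda$. The first two terms vanish if $s=0$.

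\smallskip
\emph{Step 4: the first, second and fourth terms.}
Let $R$ be a coarse mark of time $s$ and type $(j,k)$. By \eqref{eq:corner},
\[
X_s=E_{j,k}f+\sum_{a>j}\Delta_aE'_{b_s(a)}f+\sum_{b>k}E_{a_s(b)}\Delta'_bf .
\]
On $R$, the two sums are Haar series on the two sides of $R$, with square functions at most $\sigma f$. By \eqref{eq:cww}, the part of $R\setminus B$ where $|X_s|>3\lambda\Lambda$ has measure at most $4e^{-\lambda\Lambda^2/2}|R|$. Since $H\le\lambda\log\ell$, we have $K_1\le\lambda^{3q+8}e^{8\Lambda^2}$. For $\lambda\ge32$, the sum over all coarse marks is therefore
\[
\lesssim K_1e^{-\lambda\Lambda^2/2}|\Omega|\le\lambda^{3q+8}e^{-\lambda/4}|\Omega|\lesssim\lambda^{-q}|\Omega| .
\]

For the same mark $R$, fix one of the $\ell+1$ possible values of $u$. The set $D_u\setminus D_s$ is the union of its part with $a>j$ and its part with $a\le j$, $b>k$. On $R$, the first part gives a Haar series on the first side for each fixed $y$. The second part gives a Haar series on the second side for each fixed $x$. At the points under consideration, \eqref{eq:holder} bounds both squared square functions by $\sqrt2H^{-2}$. By \eqref{eq:cww}, the second term of \eqref{eq:split} exceeds $\lambda$ in absolute value on a set of measure
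\[
\lesssim\ell K_1e^{-\lambda^2H^2/12}|\Omega|\lesssim\lambda^{-q}|\Omega| .
\]
Here we used $\ell,\lambda,H\le e^H$.

For the fourth term, fix one of at most $4^\ell$ pairs $t<n$. Then $X_n-X_t$ is a Haar series in $x$ whose square function is supported in $\Omega$. At the points under consideration, its squared square function is at most $\sqrt2\ell^{-2}$. The exceptional set has measure $\lesssim4^\ell e^{-\lambda^2\ell^2/3}|\Omega|\lesssim\lambda^{-q}|\Omega|$.

\smallskip
\emph{Step 5: the third term.}
Let $G\subset\Omega$ be the set of points $z$ for which there are a dyadic interval $\cI=(u,u+2^i]\subset(0,N]$ and a fine mark through $z$, of time $t\in\cI$, with
\[
w(u,t](z)\le H^{-4},\qquad X_t(z)-X_u(z)>\lambda .
\]
The opposite sign is treated in the same way. Suppose that $|G|>\lambda^{-q}|\Omega|$. Assign one such interval and one such mark to each point of $G$.

For each $\cI$, apply Proposition \ref{prop:entropy} to the fine marks with times in $\cI$. Take for $\phi_i$ the indicator of the points assigned to $\cI$ and $R_i$. Denote the resulting objects by $U^\cI_n$ and $\cE_\cI$, and use the parameters
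\[
\eps=1/H,\qquad\Theta=e^{(4q+12)H}.
\]
Each time lies in $\ell+1$ intervals $\cI$, so \eqref{eq:ent2} gives
\[
\sum_\cI\cE_\cI\lesssim H^2\big(H|G|+\Theta^{-1}\ell(K_1+K_2)|\Omega|\big)\lesssim H^3|G| .
\]
Let $\sum'$ denote summation over $\cI$, over $n\in\cI$, and over $(a,b)\in D_n\setminus D_{n-1}$. For $Z\ge0$ we have $Z^{1-\eps}\le\Theta^\eps(Z+\Theta^{-1})$, and $\Theta^\eps\lesssim1$. Since $d_{ab}^2$ is constant on rectangles of type $(a-1,b-1)$,
\[
\begin{split}
{\sum}'\int d_{ab}^2\,(E_{a-1,b-1}U^\cI_n)^{1-\eps}
&\lesssim{\sum}'\int d_{ab}^2\,U^\cI_n+\Theta^{-1}\ell\|f\|_2^2\\
&\lesssim H^{-4}|G| .
\end{split}
\]
By Cauchy--Schwarz,
\[
\lambda|G|\le{\sum}'\int d_{ab}\,U_n^\cI={\sum}'\int d_{ab}\,\Delta_a\Delta'_bU_n^\cI\lesssim H^{-1/2}|G| .
\]
This is impossible for large $\lambda$. Hence $|G|\le\lambda^{-q}|\Omega|$, and \eqref{eq:goal} follows.

\smallskip
\emph{Step 6: the oscillation.}
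Return to the original sequence $(D_n)$, and let $f$ be any Haar polynomial. Put $f_i=X_{(i+1)N}f-X_{iN}f$. Then
\[
\sup_{|n-n'|\le N}|X_nf-X_{n'}f|\le3\sup_{i\in\Z}\ \max_{iN<n\le(i+1)N}|X_nf_i| .
\]
For $q\ge2$, the first part of the theorem bounds the $q$th power of the $L^q$ norm of the right side by a constant times
\[
\Lambda(N)^q\sum_i\|Sf_i\|_q^q\le\Lambda(N)^q\|Sf\|_q^q .
\]
Lemma \ref{lem:atoms} extends this bound to all $p$. \qed

\begin{remark}\label{rem:loss}
The fine marks number about a power of $\log N$ per point, and they enter only through the logarithm $H$. The same logarithm pays for the $\log N$ possible positions of $u$. The coarse marks need only number a power of $H$, and their cost is $\sqrt{\log H}$. To remove the factor $\Lambda(N)$ by this method, one would have to avoid paying for the choice of $u$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:d2}}
Enumerate the pairs $(R,n)$ such that $R\subset\{\tau\le n\}$ is a dyadic rectangle with type in $D_n$. Keep finitely many pairs, and replace $\tau(z)$ by the least $n$ of a retained pair with $z\in R$, or by $\infty$ if there is none. As more pairs are kept, this eventually equals $\tau(z)$. By Fatou's lemma, it suffices to prove a uniform bound for such finite families.

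Let $f$ be an atom and $\Omega=\Omega(f)$. Normalize so that $\Gamma$ contains the types of all retained rectangles. Relabel the times as $1,\dots,N-1$, and put $D_N=\Gamma$. Add the dyadic unit squares that meet $\Omega$, with time $N$, and cut all rectangles into marks. List the marks in order of time, and put
\[
R_i^\circ=R_i\setminus\bigcup_{l<i}R_l .
\]
These sets are disjoint and cover $\Omega$, and $X_\tau f=X_{n_i}f$ on $R_i^\circ$.

Fix $0<\eps\le1/4$. Let $G=\{X_\tau f>\lambda\}\subset\Omega$ have positive measure, and take $\phi_i=1_{G\cap R_i^\circ}$ in Proposition \ref{prop:entropy}. Put $\rho=(\cM1_\Omega)^2$. We claim that, uniformly in $i$ and $\theta$,
\begin{equation}\label{eq:claim}
\int\phi_i\exp(\eps Y_{i,\theta}/32)\le\sqrt2\int_{R_i^\circ}\rho ,
\end{equation}
and likewise for $Y'_{i,\theta}$.

Grant this for the moment. The right sides sum to $\lesssim|\Omega|$. So \eqref{eq:ent1} and \eqref{eq:young}, with $\Theta=|\Omega|/|G|$, give $\cE\lesssim|G|(1+\log\Theta)$, where constants now depend on $\eps$. Next we use Cauchy--Schwarz as in Step 5, then H\"older's inequality and \eqref{eq:atom}:
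\[
\lambda^2|G|^2\le\cE\int(Sf)^2(\cM1_G)^{1-\eps}\lesssim\cE\,|\Omega|^{2\eps}|G|^{1-2\eps}.
\]
Thus $\lambda^2\lesssim\Theta^{3\eps}$, that is, $|G|\lesssim\lambda^{-2/(3\eps)}|\Omega|$. The same holds for $-f$. Since $\eps$ is arbitrary, Lemma \ref{lem:atoms} proves the theorem.

It remains to prove \eqref{eq:claim}. Let $R_i=I\times J$ have type $(j,k)$ and time $n$. Assume $R_i^\circ\ne\emptyset$, and abbreviate $U=U_{i,\theta}$ and $Y=Y_{i,\theta}$. An earlier mark has type $(j',k')\in D_n$, so $j'\le j$ or $k'\le k$. If it meets $R_i$, it therefore crosses $R_i$ completely in one direction. Hence
\[
R_i^\circ=I^\circ\times J^\circ,
\]
where $I^\circ$ is $I$ minus the first sides of the earlier marks that meet $R_i$ and have $k'\le k$, and $J^\circ$ is defined symmetrically. On $I$ put
\[
F(x)=1_{I^\circ}(x)\,\frac1{|J^\circ|}\int_{J^\circ}\rho(x,y)\,dy\in[0,1],\qquad F_a=E_aF .
\]
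Let $\mathbb E$ denote expectation for the probability measure on $I$ with density proportional to $F$. Since $\phi_i\le\rho1_{R_i^\circ}$, it suffices to show that $\mathbb E\,e^{\eps Y/32}\le\sqrt2$.

Let $a>j$, and let $\omega\subset I$ be a dyadic interval of length $2^{1-a}$ on which $F_{a-1}>0$. We first show that
\begin{equation}\label{eq:ZF}
E_{a-1,b_n(a)}U\le F_{a-1}^{1/2}\qquad\text{on }\omega\times J .
\end{equation}
Let $J^*\supset J$ be the dyadic interval of length $2^{-b_n(a)}$. An earlier mark that removes part of $\omega$ from $I^\circ$ cannot remove all of it, so it has $j'\ge a$. Then $k'\le b_n(a)$, and its second side contains $J^*$. The function $U$ vanishes on earlier marks, hence on $(\omega\setminus I^\circ)\times J^*$. Moreover $U\le1_\Omega$, so the mean of $U(x,\cdot)$ on $J^*$ is at most $\cM1_\Omega(x,y)$ for every $y\in J^*$. Thus $E'_{b_n(a)}U\le F^{1/2}$ on $\omega\times J$, and Jensen's inequality gives \eqref{eq:ZF}.

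Put $\delta=\eps/2$ and $c=\delta/8$, and let $\zeta_a$ be the term with index $a$ in $Y$. By \eqref{eq:ZF}, we have $(E_{a,b_n(a)}U)^\eps\le2F_{a-1}^\delta$ on $\omega\times J$. The concavity used in Proposition \ref{prop:entropy}, after rescaling, shows that $\exp(\zeta_a/(2F_{a-1}^\delta))$ has mean at most one on $\omega$.

Write $F_a=F_{a-1}(1\pm\alpha_a)$ on the two halves of $\omega$, where $|\alpha_a|\le1$. For $1<r\le2$ and $|\alpha|\le1$,
\begin{equation}\label{eq:binom}
1+\tfrac12(r-1)\alpha^2\le\tfrac12\big((1+\alpha)^r+(1-\alpha)^r\big)\le1+(r-1)\alpha^2 .
\end{equation}
Indeed, the power series in the middle has nonnegative coefficients, and its value at $\alpha=1$ is $2^{r-1}\le r$. Apply H\"older's inequality with exponents $r$ and $r'$, where $1/r'=2cF_{a-1}^\delta\le1/2$. The upper bound in \eqref{eq:binom} yields
\[
\mathbb E\,[e^{c\zeta_a}\mid\omega]=\frac1{|\omega|}\int_\omega\frac{F_a}{F_{a-1}}e^{c\zeta_a}\le\exp\big(2cF_{a-1}^\delta\alpha_a^2\big).
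\]
With $\Sigma=\sum_{a>j}F_{a-1}^\delta\alpha_a^2$, we conclude that $\mathbb E\,e^{cY-2c\Sigma}\le1$.

The lower bound in \eqref{eq:binom} gives
\[
F_{a-1}^{1+\delta}\alpha_a^2\le\frac2\delta\big(E_{a-1}F_a^{1+\delta}-F_{a-1}^{1+\delta}\big).
\]
Condition on a dyadic interval of length $2^{-a_0}$. The $\mathbb E$-expectation of the part of $\Sigma$ with $a>a_0$ is then at most
\[
\frac2\delta\,F_{a_0}^{-1}E_{a_0}F_M^{1+\delta}\le\frac2\delta .
\]
The term with index $a$ in $\Sigma$ is constant on intervals of length $2^{1-a}$. Expanding the powers and conditioning successively, we obtain $\mathbb E\,\Sigma^l\le l!\,(2/\delta)^l$. Hence $\mathbb E\,e^{2c\Sigma}\le2$. By Cauchy--Schwarz, $\mathbb E\,e^{cY/2}\le\sqrt2$. Since $c/2=\eps/32$, this proves \eqref{eq:claim}. \qed

\section{The technical lemma}\label{sec:tech}

From now on $D_n=\{(a,b):a+\beta b\le n\}$. We assume only that $f\in L^2\cap L^p$ and $\widehat f\in L^1$. This covers Schwartz functions and their images under $\Pi$.

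\begin{lemma}\label{lem:compare}
For $1<p<\infty$,
\[
\Big\|\Big(\sum_{n\in\Z}\ \sup_{1\le r\le2}|T_{r2^{-n}}f-m(0)X_nf|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth and even, equal to one on $[-1,1]$, and supported in $[-2,2]$. Let $P_a$ have symbol $\varphi(2^{-a}\xi)$, and put $Q_a=P_a-P_{a-1}$. Define $P'_b$ and $Q'_b$ likewise in the second variable, and put $S_n=\sum_{D_n}Q_aQ'_b$.

We first compare $T_{r2^{-n}}$ with $m(0)S_n$, following the treatment of the error terms in \cite{ST}. Let $\mu_{n,r}$ be the symbol of the difference, and let $\varrho=2^{-n}|\xi||\eta|^\beta$. Off the axes, the symbol of $S_n$ equals one for small $\varrho$ and vanishes for large $\varrho$. Since $m\in C^3$,
\[
|(\xi\partial_\xi)^i(\eta\partial_\eta)^l\partial_r^h\mu_{n,r}|\lesssim\varrho\,1_{\{\varrho\le C\}},\qquad i,l,h\in\{0,1\}.
\]
So the sums $\sum_n\pm\partial_r^h\mu_{n,r}$ are Marcinkiewicz multipliers, uniformly in the signs and in $r$. Khinchin's inequality bounds the corresponding square functions. We now use
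\[
\sup_{1\le r\le2}|g(r)|\le|g(1)|+\int_1^2|g'(r)|\,dr
\]
and Minkowski's inequality. This proves the lemma with $S_n$ in place of $X_n$.

To pass from $S_n$ to $X_n$, we use the one-variable inequality
\begin{equation}\label{eq:jsw}
\Big\|\Big(\sum_a|(P_a-E_a)g|^2\Big)^{1/2}\Big\|_p\lesssim\|g\|_p,\qquad1<p<\infty,
\end{equation}
from Jones, Seeger and Wright \cite[Section 3]{JSW}. They use a compactly supported kernel, but changing the kernel only adds a Littlewood--Paley square function. By the Marcinkiewicz--Zygmund theorem, \eqref{eq:jsw} and the Littlewood--Paley inequalities extend to $\ell^2$-valued functions.

Put $b_n(a)=\lfloor(n-a)/\beta\rfloor$, $a_n(b)=\lfloor n-\beta b\rfloor$ and $\widetilde S_n=\sum_{D_n}Q_a\Delta'_b$. Then
\[
S_n-\widetilde S_n=\sum_aQ_a(P'_{b_n(a)}-E'_{b_n(a)}),\qquad
\widetilde S_n-X_n=\sum_b(P_{a_n(b)}-E_{a_n(b)})\Delta'_b .
\]
For fixed $a$, the map $n\mapsto b_n(a)$ takes each value at most $\beta+1$ times. Hence
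\[
\begin{split}
\Big\|\Big(\sum_n|(S_n-\widetilde S_n)f|^2\Big)^{1/2}\Big\|_p
&\lesssim\Big\|\Big(\sum_{a,b}|(P'_b-E'_b)Q_af|^2\Big)^{1/2}\Big\|_p\\
&\lesssim\Big\|\Big(\sum_a|Q_af|^2\Big)^{1/2}\Big\|_p\lesssim\|f\|_p .
\end{split}
\]
The map $n\mapsto a_n(b)$ is injective. So the same argument, with the dyadic Littlewood--Paley inequality in $y$, applies to $\widetilde S_n-X_n$.
\end{proof}

\section{The main theorems}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Lemma \ref{lem:compare}, we may replace $T_t$ by $m(0)X_n$ whenever $2^{-n}\le t\le2^{1-n}$. Then \eqref{eq:1a} follows from Theorem \ref{thm:d1} for the $N$ nested sets $D_n$, $n\in\mathcal N$. Inequality \eqref{eq:1b} follows from the oscillation bound in the same theorem, with $N+1$ in place of $N$. Both hold for all $f$ as in Section \ref{sec:tech}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
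Pointwise,
\[
|T_V\Pi f|\le|T_{V/L}\Pi f|+\sup_{s\le t\le Ls}|T_t\Pi f-T_s\Pi f| .
\]
The first term is bounded by \eqref{eq:ST}. The second is bounded by \eqref{eq:1b}, since $\Pi$ is bounded on $L^p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
Where $V=0$, we have $T_Vf=m(0)f$. Let $\tau(z)$ be the least $n$ such that $z$ lies in a dyadic rectangle with type in $D_n$ on which $V\ge2^{-n}$. Put $\tau(z)=\infty$ if there is no such $n$. Then $\tau$ satisfies the hypothesis of Theorem \ref{thm:d2}, and $2^{-\tau}\le V$.

Let $V(z)>0$, and let $I\times J$ be as in \eqref{eq:cond}. It contains a dyadic rectangle through $z$ whose sides are at least $|I|/8$ and $|J|/8$. This rectangle is admissible for every $n$ with $2^{-n}\le8^{-1-\beta}V(z)/A$. Therefore
\[
2^{-\tau(z)}\le V(z)\le2\cdot8^{1+\beta}A\,2^{-\tau(z)} .
\]
On $\{V>0\}$ write
\[
T_Vf=(T_Vf-T_{2^{-\tau}}f)+(T_{2^{-\tau}}f-m(0)X_\tau f)+m(0)X_\tau f .
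\]
The three terms are bounded by \eqref{eq:1b}, Lemma \ref{lem:compare} and Theorem \ref{thm:d2}, respectively.
\end{proof}

\end{document}
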